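\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\MSt}{\mathcal{M}^{St}_{\CC}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\DT}{DT}
\DeclareMathOperator{\R}{R}
\DeclareMathOperator{\Hilb}{Hilb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{D}[theorem]{Definition}

\title{Dimensional Reduction for Framed Quivers via Cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Morrison's reduction formula for the motivic
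Donaldson--Thomas invariants of a quiver whose superpotential has a linear
factor. A single cancellation, obtained by translating one matrix entry,
replaces both the unframed dimensional reduction and the Thom--Sebastiani
step of earlier proofs.
\end{abstract}

\maketitle

\section{Introduction to the Reduction Formula.}

The invariants of Thomas \cite{Thomas} count sheaves on a Calabi--Yau
threefold. Kontsevich and Soibelman \cite{KS}, and Behrend, Bryan and
Szendr\H{o}i \cite{BBS}, refine these numbers to motives. For a quiver $Q$
with superpotential $W$ and framing vector $\ff$, the refined invariants form
a series $\DT_\ff(\bt)$ in a twisted power series ring.

Suppose $W=L\cdot R$ has a linear factor. The ordinary classes of the
varieties $\{R=0\}$ give a second series $\R(\bt)$, and Morrison
\cite[Theorem 7.1]{Mor} shows that it determines the first:
\[
\boxed{\ \R(\LL^{\frac{\ff}{2}}\bt)=\DT_\ff(\bt)\ast\R(\LL^{-\frac{\ff}{2}}\bt).\ }
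\]
We reprove this as Theorem \ref{main}, with the same hypotheses and in the
same ring.

As in \cite{Mor}, the starting point is a general result of \cite{BBS}, which
expresses a virtual motive through the difference of two fibres,
\[
\delta(X,g)=[g^{-1}(0)]-[g^{-1}(1)].
\]
Earlier proofs go on to establish two separate facts. The first is that
$\delta$ of the unframed representation space equals $[R=0]$. Morrison
trivializes $\Tr W$ over $\CC^*$, computes its zero fibre using a bundle of
hyperplanes, and solves the two resulting equations. The second is a
Thom--Sebastiani formula, saying that $\delta$ is multiplicative over a
subrepresentation and its quotient. This is false for arbitrary functions,
even constant ones. Morrison uses the homogeneity of both summands to cut the
two fibres into five pieces, and then factors the difference. The
wall-crossing approach \cite{Nagao,Moz1,Moz2,MMNS} also uses both facts, the
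second in the form of a factorization property or of an integration map on a
Hall algebra. A recent elementary account of that map is
\cite[Theorem 2.8]{Tsys}.

Here both facts are replaced by Lemma \ref{cancel}. Wherever $R\neq0$,
translating one matrix entry adds $1$ to $\Tr W$, so the two fibres cancel
and neither has to be computed. The same translation works after \emph{any}
function of other variables is added to $\Tr W$. We can therefore apply it to
the quotient representation alone and leave the subrepresentation untouched.
This uses no homogeneity, no Hall algebra and no product theorem.

Both ingredients have a history. Sorting framed representations by the
subrepresentation they generate is the method of \cite{ER,BBS,Mor}. The
translation is the usual proof that a nontrivial character sums to zero. Its
motivic form belongs to the theory of Grothendieck rings with exponentials
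\cite{CL,HK}, which Wyss \cite{Wyss} applies to Nakajima varieties. In
particular $\delta$ and the translation both appear in \cite[\S1.1]{CLL},
from which Lemma \ref{cancel} could also be deduced. Our contribution is the
observation that this one lemma, proved directly, suffices for the framed
formula.

\section{Quiver with Superpotential.}

Let $Q$ be a finite quiver with vertex set $I$. For $\bv,\bw\in\ZZ^I_{\geq0}$
put
\[
\bv\cdot\bw=\sum_i v_iw_i,\qquad
\langle\bv,\bw\rangle=\bv\cdot\bw-\sum_{\alpha:i\to j}v_iw_j,
\]
\[
M(\bv)=\prod_{\alpha:i\to j}\Hom(\CC^{v_i},\CC^{v_j}),\qquad
\GL(\bv)=\prod_i\GL_{v_i}.
\]
Paths are read from left to right, so $p=\alpha_1\cdots\alpha_k$ evaluates at
$M\in M(\bv)$ to $p(M)=M_{\alpha_k}\cdots M_{\alpha_1}$. A superpotential $W$
is a finite linear combination of cycles. It gives a $\GL(\bv)$-invariant
function $\Tr W$ on $M(\bv)$, which is unchanged if the cycles are rotated.

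\begin{D}
$W$ has a linear factor if, up to rotating cycles, $W=L\cdot R$ with
$L=\sum_{\alpha\in A}c_\alpha\alpha$ and all $c_\alpha\neq0$. Here $A$ is a
set of arrows, none occurring in $R$, with at most one from $i$ to $j$ for
each $i,j\in I$. The reduced space is
$R(\bv)=\{M\in M(\bv)\mid R(M)=0\}$.
\end{D}

As in \cite[proof of Proposition 7.1]{Mor}, the factor $R$ is understood to
contain no redundant paths, meaning paths annihilated by $L$. If
$\alpha:i\to j$ lies in $A$ and a path $p$ of $R$ starts at $j$, then
$\alpha p$ occurs in $W$, so $p$ ends at $i$. Hence
$R=\sum_{\alpha\in A}R_\alpha$ and
$W=\sum_{\alpha\in A}c_\alpha\alpha R_\alpha$, where $R_\alpha$ is the part
of $R$ running from $j$ to $i$.

Write $x_1,\dots,x_n$ for the entries of the matrices $M_\alpha$ with
$\alpha\in A$, and $y$ for the other coordinates on $M(\bv)$. Expanding the
trace gives
\begin{equation}\label{linear}
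\Tr W=\sum_{k=1}^n x_k\,r_k(y),\qquad R(\bv)=\{r_1=\dots=r_n=0\},
\end{equation}
where the $r_k$ are the entries of the matrices $c_\alpha R_\alpha(M)$. The
linear factor is used only through \eqref{linear}.

\section{Stability for Framed Representations.}\label{secstab}

Fix $\ff\in\ZZ^I_{\geq0}\setminus\{0\}$. A framed representation is a point
$\xi=(M,m)$ of
\[
X(\bv)=M(\bv)\times\prod_i(\CC^{v_i})^{f_i}.
\]
Let $S(\xi)=(S_i(\xi))_{i\in I}$ be the subrepresentation generated by the
framing vectors $m_l$. It is spanned by the vectors $p(M)m_l$, and paths $p$
of length at most $\sum_i v_i$ suffice. Call $\xi$ stable if
$S_i(\xi)=\CC^{v_i}$ for all $i$. The stable points form an open set
$U(\bv)$, and the moduli space
\[
N(\bv)=U(\bv)/\GL(\bv)
\]
is smooth and quasi-projective \cite{King,ER}. If nonempty it has dimension
$\ff\cdot\bv-\langle\bv,\bv\rangle$. The function $\Tr W$ descends to
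$N(\bv)$, and its critical scheme there is denoted $\DT(\bv,\ff)$.

The map $U(\bv)\to N(\bv)$ is a Zariski fibration (that is, Zariski locally
trivial) with fibre $\GL(\bv)$. Indeed, $U(\bv)$ is covered by invariant open
sets on which a fixed list of the vectors $p(M)m_l$ is a basis at each
vertex. Moving that basis to the standard one gives a trivialization.

\section{Grothendieck Rings.}

Varieties are complex and reduced, but may be reducible. Let $K_0(Var_\CC)$
be their Grothendieck ring, let $\LL=[\mathbb{A}^1]$, and put
\[
\MSt=K_0(Var_\CC)\bigl[\LL^{-\frac12},\ [\GL_n]^{-1}:n\geq1\bigr],\qquad
[\mathfrak{R}(\bv)]=\frac{[R(\bv)]}{[\GL(\bv)]}\in\MSt .
\]
By \cite[Theorem 3.10]{Toen} these are the Grothendieck ring of stacks with
$\LL^{-\frac12}$ adjoined, and the class of the quotient stack of $R(\bv)$ by
$\GL(\bv)$. We will not otherwise need stacks.

For a regular function $g$ on a variety $X$ set
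\[
\delta(X,g)=[g^{-1}(0)]-[g^{-1}(1)]\in K_0(Var_\CC).
\]
We write $\delta(X)$ when $g=\Tr W$. The scissor relations, applied to each
of the two fibres, give two rules.
\begin{enumerate}
\item[(a)] $\delta$ is additive over finite partitions of $X$ into locally
closed subsets.
\item[(b)] If $\pi:E\to X$ is a Zariski fibration with fibre $F$, then
$\delta(E,g\circ\pi)=[F]\,\delta(X,g)$.
\end{enumerate}

\section{Virtual Motives.}

Let $g$ be a regular function on a smooth quasi-projective variety $X$, with
motivic vanishing cycle $[\varphi_g]$ in the sense of Denef and Loeser
\cite{DL}. Following \cite{BBS}, the critical scheme $Z=\{dg=0\}$ has virtual
motive $[Z]_\vir=-\LL^{-\frac{\dim X}{2}}[\varphi_g]$.

\begin{D}
The function $g$ has Property B if an algebraic torus $T$ acts on $X$ so that
\begin{enumerate}
\item $g(t\cdot x)=\chi(t)g(x)$ for a primitive character $\chi$ of $T$, and
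\item some subtorus $\CC^*\subset T$ has compact fixed locus, and for this
subtorus $\lim_{\lambda\to0}\lambda\cdot x$ exists for every $x\in X$.
\end{enumerate}
\end{D}

\begin{prop}[Behrend, Bryan, Szendr\H{o}i {\cite[Theorem B.1]{BBS}}]
If $g$ has Property B, then $[\varphi_g]=[g^{-1}(1)]-[g^{-1}(0)]$.
\end{prop}

So if $\Tr W$ has Property B on $N(\bw)$, then
\begin{equation}\label{virtual}
\delta(N(\bw))=\LL^{\frac12(\ff\cdot\bw-\langle\bw,\bw\rangle)}\,
[\DT(\bw,\ff)]_\vir .
\end{equation}

\section{Quantized Poisson Algebra.}

Let $S_Q=\prod_{\bv\in\ZZ^I_{\geq0}}\MSt\,\bt^\bv$, with the product
$\bt^\bw\ast\bt^\bu=\LL^{-\langle\bu,\bw\rangle}\bt^{\bw+\bu}$. The two series
of the introduction are
\[
\DT_\ff(\bt)=\sum_\bw\LL^{-\frac12\langle\bw,\bw\rangle}
[\DT(\bw,\ff)]_\vir\,\bt^\bw,\qquad
\R(\bt)=\sum_\bu[\mathfrak{R}(\bu)]\,\bt^\bu .
\]
Variables are rescaled by the rule
$(\LL^{\mathbf a}\bt)^\bv=\LL^{\mathbf a\cdot\bv}\bt^\bv$.

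\section{Results.}

\begin{lemma}[Cancellation]\label{cancel}
Suppose $W$ has a linear factor. For any regular function $g$ on any variety
$B$, and any dimension vector $\bu$,
\[
\delta\bigl(B\times M(\bu),\ g+\Tr W\bigr)=\delta(B,g)\,[R(\bu)]
\quad\text{in } K_0(Var_\CC).
\]
\end{lemma}

\begin{proof}
Use the coordinates \eqref{linear}. On $B\times R(\bu)$ the function is just
$g$, so this subset contributes the right hand side. Partition its complement
according to the least $k$ with $r_k(y)\neq0$. On the $k$th piece the
automorphism
\[
x_k\longmapsto x_k+1/r_k(y)
\]
adds $1$ to the function. It carries the fibre over $0$ onto the fibre over
$1$, so the piece contributes zero.
\end{proof}

\begin{theorem}[Morrison]\label{main}
Let $Q$ be a finite quiver and $\ff\in\ZZ^I_{\geq0}\setminus\{0\}$. Let $W$ be
a superpotential with a linear factor, such that $\Tr W$ has Property B on
the spaces $N(\bw)$. Then for every $\bv\in\ZZ^I_{\geq0}$,
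\[
[\mathfrak{R}(\bv)]\,\LL^{\frac{\ff\cdot\bv}{2}}
=\sum_{\bw+\bu=\bv}
\LL^{-\langle\bu,\bw\rangle-\frac12\langle\bw,\bw\rangle}\,
[\DT(\bw,\ff)]_\vir\,[\mathfrak{R}(\bu)]\,\LL^{-\frac{\ff\cdot\bu}{2}}
\]
in $\MSt$. Equivalently,
\[
\R(\LL^{\frac{\ff}{2}}\bt)=\DT_\ff(\bt)\ast\R(\LL^{-\frac{\ff}{2}}\bt)
\]
in $S_Q$. The classes $[\mathfrak{R}(\bv)]$ thus determine all the
$[\DT(\bv,\ff)]_\vir$ in $\MSt$.
\end{theorem}

\begin{proof}
For $\bw+\bu=\bv$, let $X_\bw\subset X(\bv)$ be the locus where $S(\xi)$ has
dimension vector $\bw$. It is defined by rank conditions on the vectors
$p(M)m_l$. So it is locally closed, and over it each $S_i$ is a subbundle of
the trivial bundle with fibre $\CC^{v_i}$.

Let $Y\subset X_\bw$ be the closed subset where each $S_i$ is the first
summand of $\CC^{v_i}=\CC^{w_i}\oplus\CC^{u_i}$. Its points are
\[
M_\alpha=\begin{pmatrix}M'_\alpha&*\\0&M''_\alpha\end{pmatrix},\qquad
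m_l=\begin{pmatrix}m'_l\\0\end{pmatrix},
\]
with $(M',m')$ stable and the other blocks arbitrary. Thus
\[
Y=\mathbb{A}^e\times U(\bw)\times M(\bu),\qquad
e=\sum_{\alpha:i\to j}u_iw_j=\bu\cdot\bw-\langle\bu,\bw\rangle,
\]
and $\Tr W(M)=\Tr W(M')+\Tr W(M'')$ on $Y$. Lemma \ref{cancel} with
$B=\mathbb{A}^e\times U(\bw)$ and $g=\Tr W(M')$, followed by rule (b) for
$B\to N(\bw)$, gives
\begin{equation}\label{slice}
\delta(Y)=\LL^e\,[\GL(\bw)]\,\delta(N(\bw))\,[R(\bu)].
\end{equation}

Now consider the action map $\GL(\bv)\times Y\to X_\bw$. Its fibre over $\xi$
is the set of $h\in\GL(\bv)$ with $h_i(\CC^{w_i})=S_i(\xi)$ for all $i$. As
the $S_i$ are subbundles, one such $h$ can locally be chosen as a regular
function of $\xi$. The fibre is then the coset $hP$, where $P$ is the group
of invertible block upper triangular matrices. So the map is a Zariski
fibration with fibre $P$, and
\[
[P]=\LL^{\bu\cdot\bw}[\GL(\bw)][\GL(\bu)].
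\]
Since $\Tr W$ is invariant, rule (b) gives
$[\GL(\bv)]\,\delta(Y)=[P]\,\delta(X_\bw)$. By \eqref{slice},
\[
\frac{\delta(X_\bw)}{[\GL(\bv)]}=\frac{\delta(Y)}{[P]}
=\LL^{-\langle\bu,\bw\rangle}\,\delta(N(\bw))\,[\mathfrak{R}(\bu)].
\]

By rule (a) the classes $\delta(X_\bw)$ sum to $\delta(X(\bv))$. This equals
$\LL^{\ff\cdot\bv}[R(\bv)]$, by Lemma \ref{cancel} with
$B=\mathbb{A}^{\ff\cdot\bv}$ and $g=0$. Therefore
\begin{equation}\label{recursion}
\LL^{\ff\cdot\bv}\,[\mathfrak{R}(\bv)]
=\sum_{\bw+\bu=\bv}\LL^{-\langle\bu,\bw\rangle}\,
\delta(N(\bw))\,[\mathfrak{R}(\bu)].
\end{equation}
Substitute \eqref{virtual} and multiply by $\LL^{-\frac{\ff\cdot\bv}{2}}$ to
obtain the stated recursion. It is the coefficient of $\bt^\bv$ in the series
identity. Finally $[\mathfrak{R}(0)]=1$, so the term $\bw=\bv$ is a unit times
$[\DT(\bv,\ff)]_\vir$, and the last assertion follows by induction on
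$\sum_i v_i$.
\end{proof}

Property B enters only in the final substitution, so \eqref{recursion} holds
without it. The proof also applies unchanged to any superpotential with a
cut, that is, a set $A$ of arrows met exactly once by each cycle of $W$. One
then takes \eqref{linear} as the definition of $R(\bv)$.

\section{A Geometric Example.}

We check the normalizations on the three loop quiver with $W=x(yz-zy)$ and
$\ff=1$. Here $\DT(n,1)=\Hilb^n(\CC^3)$ and Property B holds \cite{BBS}. The
reduced space is $\mathbb{A}^{n^2}\times C_n$, where $C_n$ is the variety of
commuting pairs of $n\times n$ matrices. As $\langle n,n'\rangle=-2nn'$, the
element $s=\LL t$ has $n$th $\ast$-power $s^n=\LL^{n^2}t^n$. Theorem
\ref{main} becomes
\[
\sum_{n\geq0}[\Hilb^n(\CC^3)]_\vir\,s^n
=\frac{C(\LL^{\frac12}s)}{C(\LL^{-\frac12}s)},\qquad
C(s)=\sum_{n\geq0}\frac{[C_n]}{[\GL_n]}\,s^n,
\]
which is the reduction to commuting matrices in \cite{BBS}. The coefficient
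of $s$ on the right is
$(\LL^{\frac12}-\LL^{-\frac12})\LL^2/(\LL-1)=\LL^{\frac32}$, the virtual
motive of $\CC^3$.

\end{document}
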